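# Exact Conditions for the Zipf-Mandelbrot Law of Earthquake Time Intervals across Magnitude Thresholds

Claude

*Autonomous unpublished manuscript*

The calm time intervals, that is, the waiting times between earthquakes above a threshold of magnitude, have been reported to follow the Zipf-Mandelbrot law with parameters $q$ and $\tau_0$ that vary with the threshold. The variations that a stationary catalog can support are determined here. It is proved that the law can hold throughout a bounded range of thresholds if and only if $q$ never decreases and $(2-q)/\tau_0^2$ never increases. A mixing catalog is constructed in every such case. It is also proved that, if the index rises from $q$ to $q'$, the number of small earthquakes between two large ones has infinite moments of all orders above $(2-q)/(q'-q)$, and that this exponent is optimal. No model with independent magnitudes can therefore obey the law exactly with a rising index.

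Much of what is known about seismicity is condensed in a few statistical laws. The Omori law [1] governs the decay of aftershocks, and the Gutenberg-Richter law [2] states that the rate of events above magnitude $m$ is proportional to $10^{-bm}$. Abe and Suzuki [3] proposed a further one. In each stationary regime of the southern California catalog, they fitted the distribution of the calm time intervals by the Zipf-Mandelbrot, or $q$-exponential, form. They observed that both of its parameters, $q$ and $\tau_0$, grow with the threshold, and they regarded this tendency as universal. The law and the growth of $q$ were found again in longer records [4], and related forms have been fitted elsewhere [5].

These fits are made one threshold at a time. The distributions are not independent of each other, however, since every interval at a high threshold is a sum of intervals at a lower one. It is thus not evident that any sequence of earthquakes can obey the law at many thresholds at once, or how the parameters may move if it does.

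Existing theory approaches the dependence on the threshold through scaling hypotheses or particular models. Bak et al. [6] and Corral [7] proposed distributions whose shape is independent of the threshold, and Molchan [8] showed that such a shape must be exponential if it also survives the merging of independent regions. Corral [9] followed renewal processes with independent magnitudes as the threshold is raised, and argued that long-range correlations are needed to escape their limit laws. For the epidemic-type aftershock sequence (ETAS) model [10], Saichev, Sornette and Utkin [11,12] derived the equations for the distribution and solved them approximately and numerically. The Zipf-Mandelbrot form is known to arise from a Poisson process with a fluctuating rate [13], and independent thinning then changes only its time scale. In probability theory, a nesting criterion is known when the processes are required to be regeneratively embedded in one another [14]. To our knowledge, the families of Zipf-Mandelbrot laws that can come from one catalog have not been identified.

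In this Letter, we identify them, assuming only stationarity. We first derive two restrictions on $q$ and $\tau_0$. We then show that there are no others, by constructing a catalog for every family that satisfies them. The construction rests on an exact identity for the splitting of intervals. The growth of $q$ turns out to be compulsory, in the sense that $q$ can never fall, whereas that of $\tau_0$ is not. Lastly, we determine how strongly the magnitudes must be correlated when $q$ does grow.

By a catalog we mean a stationary, simple point process on the time axis whose points carry magnitudes. At each threshold $m$ considered, the events of magnitude at least $m$ are assumed to occur with probability one and to have a finite rate $\lambda$. Let $P(>\tau)$ be the cumulative distribution of a typical interval between them (the Palm distribution). Then $\rho(\tau)=-\lambda\,dP(>\tau)/d\tau$ is the mean number of intervals per unit time and unit length. We use the standard fact [15] that the interval containing a fixed instant has a length with probability density $\tau\rho(\tau)$. In particular, $\int_0^\infty\tau\rho\,d\tau=1$. The probability that a window of length $t$ is empty is

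$$V(t)=\int_0^\infty(\tau-t)_+\,\rho(\tau)\,d\tau , \tag{1}$$

where $(x)_+=\max(x,0)$.

The Zipf-Mandelbrot law reads

$$P(>\tau)=e_q(-\tau/\tau_0)=(1+\varepsilon\tau)^{-\nu-1},\qquad \varepsilon=\frac{q-1}{\tau_0},\quad \nu=\frac{2-q}{q-1}. \tag{2}$$

The mean interval must be finite, which requires $q<2$. We take $1\le q<2$, with $q=1$ standing for the exponential law. Equation (2) gives

$$\lambda=\frac{2-q}{\tau_0},\qquad \rho(0)=\frac{2-q}{\tau_0^2},\qquad V(t)=(1+\varepsilon t)^{-\nu}, \tag{3}$$

with $V(t)=e^{-\lambda t}$ for $q=1$. Throughout, a prime marks a quantity belonging to a higher threshold $m'>m$.

Raising the threshold can only lengthen the interval containing a fixed instant. Hence, for all $t>0$,

$$V(t)\le V'(t),\qquad \int_0^t\tau\rho'(\tau)\,d\tau\le\int_0^t\tau\rho(\tau)\,d\tau . \tag{4}$$

Letting $t\to\infty$ in the first inequality and $t\to0$ in the second, we obtain

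$$q\le q',\qquad \frac{2-q'}{\tau_0'^{\,2}}\le\frac{2-q}{\tau_0^2}. \tag{5}$$

Comparisons like (4) are not sufficient in general, because the short intervals must fit exactly into the long ones. For example, intervals of length 2 cannot tile an interval of length 3. We now show that, for the law (2), no such obstruction occurs.

Suppose that an interval is cut in two at a relative position $x$ drawn from the density $w(x)=6x(1-x)$, $0<x<1$. If intervals with length density $h$ are cut in this way, the fragments have the density

$$(Gh)(\tau)=2\int_\tau^\infty h(L)\,w(\tau/L)\,\frac{dL}{L}. \tag{6}$$

The net change is therefore $(G-1)h$. The operator $G$ preserves positivity and commutes with dilations. It multiplies the Mellin transform $\int_0^\infty\tau^rh\,d\tau$ by $2\int_0^1x^rw\,dx=12/[(r+2)(r+3)]$.

Introduce the positive function

$$j(y)=y^5\int_y^\infty z^{-3}e^{-z}\,dz\le\tfrac12y^3e^{-y}. \tag{7}$$

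Exchanging the integrations shows that its Mellin transform is $\Gamma(r+4)/(r+6)$. In particular, $\int_0^\infty j\,dy=1$. Since $12-(r+2)(r+3)=(1-r)(r+6)$, the transform of $(G-1)j$ is

$$(1-r)\,\Gamma(r+2)=3\Gamma(r+2)-\Gamma(r+3).$$

This holds on the imaginary axis, where the transform determines an integrable function. Thus

$$(G-1)j(y)=y(3-y)e^{-y}\equiv\sigma(y). \tag{8}$$

The relevance of Eq. (8) lies in its relation to the Poisson process of rate $R$, for which $\rho=R^2e^{-R\tau}$. We have

$$R^2e^{-R\tau}=\int_0^\infty\min(R^2,x^2)\,\sigma(x\tau)\,\frac{dx}{2x}. \tag{9}$$

Indeed, both sides vanish as $R\to0$, and both have the derivative $(1-R\tau/2)e^{-R\tau}$ with respect to $R^2$.

Consider now any superposition

$$\rho(\tau)=\langle R^2e^{-R\tau}\rangle, \tag{10}$$

where the brackets denote the average over a positive random rate with $\langle R\rangle=\lambda<\infty$. Define

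$$C(x)=\langle\min(R^2,x^2)\rangle,\qquad \Phi(L)=\int_0^\infty C(x)\,j(xL)\,\frac{dx}{2x}. \tag{11}$$

Direct integration gives

$$\int_0^\infty\Phi\,dL=\int_0^\infty C(x)\,\frac{dx}{2x^2}=\lambda . \tag{12}$$

By Eqs. (7) and (8), $y\,j(y)$ and $y\,(Gj)(y)$ are bounded by a constant $A$. Hence $\Phi(L)$ and $G\Phi(L)$ are at most $A\lambda/L$. We may therefore average Eq. (9) and insert Eq. (8), with the result

$$\rho=(G-1)\Phi . \tag{13}$$

Let a law of the form (10) be prescribed at each threshold. The thresholds may form a finite set, or a closed bounded interval on which $\lambda$ is a continuous function $\lambda_m$. We claim that *these laws belong to a single mixing catalog whenever*

$$C'(x)\le C(x)\qquad\text{for all }x>0\text{ and all }m<m' . \tag{14}$$

To prove this, note that Eqs. (11), (12) and (14) imply $\lambda'\le\lambda$ and

$$0\le\Phi-\Phi'\le\frac{A(\lambda-\lambda')}{L},\qquad 0\le G\Phi-G\Phi'\le\frac{A(\lambda-\lambda')}{L}. \tag{15}$$

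Equal rates thus mean equal laws, and we may label the laws by their rate $s=\lambda_m$. It runs from $s_0$ at the highest threshold to $s_1$ at the lowest. If the thresholds are finite in number, we fill the gaps by interpolating the distribution of $R$ linearly in $s$. This preserves Eqs. (10)-(15).

By (15), $\Phi_s(L)$ is nondecreasing and Lipschitz in $s$. It therefore has a derivative $J_s(L)$ for almost every $s$, and we take a jointly measurable version with $0\le J_s(L)\le A/L$. Put

$$\kappa_s(L)=J_s(L)/\rho_s(L). \tag{16}$$

For each $L$, the denominator is positive and continuous in $s$, so that $\kappa_s(L)$ is bounded in $s$. Equation (13) becomes

$$\rho_s=\rho_{s_0}+\int_{s_0}^s(G-1)(\kappa_u\rho_u)\,du .$$

With the integrating factor $S_{u,s}(L)=\exp[-\int_u^s\kappa_v(L)\,dv]$, this is equivalent to

$$\rho_s=S_{s_0,s}\,\rho_{s_0}+\int_{s_0}^sS_{u,s}\,G(\kappa_u\rho_u)\,du . \tag{17}$$

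We realize Eq. (17) by a process of interval splitting, of the general kind studied in Ref. [16]. Start from the stationary renewal process with interval density $\rho_{s_0}$, and give its points magnitudes at or above the highest threshold. As $s$ increases, let every interval of length $L$ be cut independently at the rate $\kappa_s(L)$, at a relative position drawn from $w$. The fragments obey the same rule. A cut made at $s$ is declared to be an earthquake of magnitude $\max\{m:\lambda_m\ge s\}$. The events of magnitude at least $m$ are then exactly the points present at $s=\lambda_m$.

Let $\rho_s^{(n)}$ be the density of those intervals present at $s$ that result from $n$ successive cuts. By construction,

$$\rho^{(0)}_s=S_{s_0,s}\,\rho_{s_0},\qquad \rho_s^{(n+1)}=\int_{s_0}^sS_{u,s}\,G(\kappa_u\rho^{(n)}_u)\,du . \tag{18}$$

Induction with Eq. (17) shows that every partial sum of the $\rho_s^{(n)}$ is at most $\rho_s$. Hence $\hat\rho_s\equiv\sum_n\rho_s^{(n)}\le\rho_s$. By Eq. (12), the mean number of cuts per unit time satisfies

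$$\int_{s_0}^{s_1}\!ds\int_0^\infty\kappa_s\hat\rho_s\,dL\le\int_0^\infty(\Phi_{s_1}-\Phi_{s_0})\,dL=s_1-s_0 . \tag{19}$$

Each initial interval is therefore cut finitely many times with probability one, and the intervals present at $s$ tile the time axis. It follows that $\int\tau\hat\rho_s\,d\tau=1=\int\tau\rho_s\,d\tau$. Together with $\hat\rho_s\le\rho_s$, this yields $\hat\rho_s=\rho_s$ almost everywhere.

The catalog regenerates at the initial renewal points, and its cycle length has a density and a finite mean. Such a process converges in total variation to its stationary version from any initial delay [17], and is therefore mixing. This proves the claim.

It remains to deduce (14) from (5). The law (2) has the form (10), with $R$ gamma distributed with shape $\nu$ and scale $\varepsilon$, or $R=\lambda$ if $q=1$. Moreover, $\langle R^2\rangle=\rho(0)$. By the second condition in (5), there is a constant $c\ge1$ such that $\tilde R=cR'$ satisfies $\langle\tilde R^2\rangle=\langle R^2\rangle$. Clearly $C'\le\tilde C$, so it suffices to show that $\tilde C\le C$. If $q=q'$, the two are equal. If $q=1$, the inequality is Jensen's.

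For $1<q<q'$ we use the crossing argument of Karlin and Novikoff [18]. Let $f$ and $\tilde f$ be the densities of $R$ and $\tilde R$. The function $\ln[f(R)/\tilde f(R)]$ is $(\nu-\nu')\ln R$ plus an affine function, and is strictly concave. Hence $f>\tilde f$ precisely on an interval $(R_1,R_2)$. Here $0<R_1<R_2<\infty$, since otherwise one variable would be stochastically larger than the other and the second moments would differ. Fix $x$, and let $\ell(z)$ be the affine function that agrees with $\min(z,x^2)$ at $z=R_1^2$ and $z=R_2^2$. Then

$$C(x)-\tilde C(x)=\int_0^\infty\big[\min(R^2,x^2)-\ell(R^2)\big]\big[f(R)-\tilde f(R)\big]\,dR\ge0 . \tag{20}$$

The term with $\ell$ contributes nothing, because the two densities have the same mass and second moment. By concavity, both factors are nonnegative inside $(R_1,R_2)$ and nonpositive outside.

We have thus established the main result. *Let $1\le q(m)<2$ and $\tau_0(m)>0$ be given on a finite set of thresholds, or continuously on a closed bounded interval. A catalog whose calm time intervals obey the Zipf-Mandelbrot law with these parameters at every threshold exists if and only if $q$ is nondecreasing and $(2-q)/\tau_0^2$ is nonincreasing. The catalog can then be chosen mixing, and hence ergodic.*

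Let us impose the Gutenberg-Richter law, $\lambda_m\propto10^{-bm}$. Since $\rho(0)=\lambda^2/(2-q)$, the necessary and sufficient condition for differentiable $q$ becomes

$$0\le\frac{dq}{dm}\le2\,(b\ln10)\,(2-q). \tag{21}$$

The left inequality accounts for the direction of the trend in $q$ reported in Refs. [3,4]. The right one is a sharp limit on its speed. The scale $\tau_0=(2-q)/\lambda$ increases in the lower half of the range (21) and decreases in the upper half, so its observed growth is a property of the data and not a necessity.

The fluctuating-rate picture alone would not give this result. Thinning a Poisson process of rate $R$ to one of rate $R'\le R$ requires $\varepsilon'\le\varepsilon$, as the tails of the gamma distributions show. This means $dq/dm\le(b\ln10)(2-q)(q-1)$, which is only the fraction $(q-1)/2$ of the range (21). At the value $q=1.13$ reported for California [4], that fraction is 6.5%.

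Next, we ask what a strict increase of $q$ implies for the magnitudes. Let a typical interval $T$ at the threshold $m'$ consist of $N$ intervals $T_1,\dots,T_N$ at the threshold $m$. Then $N-1$ is the number of events with magnitudes in $[m,m')$ that it contains. For any $t,K>0$, we have $T\le Nt+\sum_i(T_i-t)_+$, and so

$$(T-Kt)_+\le t\,(N-K)_++\sum_{i=1}^N(T_i-t)_+ .$$

Every interval at $m$ lies in exactly one interval at $m'$. Summing over the intervals per unit time and using Eq. (1), we find that any catalog satisfies

$$V'(Kt)\le V(t)+\lambda't\;\mathrm E(N-K)_+ , \tag{22}$$

where $\mathrm E$ is the average over the intervals at $m'$.

Suppose that the law (2) holds at both thresholds with $q<q'$. Put $t=K^\delta$ with $\delta>\nu'/(\nu-\nu')$, or with any $\delta>0$ if $q=1$. By Eq. (3), $V(t)/V'(Kt)\to0$ as $K\to\infty$. Hence, for large $K$,

$$\mathrm E(N-K)_+\ge\text{const}\times K^{1-(1+\delta)(1+\nu')} , \tag{23}$$

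with a positive constant. For $k>1$ we have $\mathrm EN^k=k(k-1)\int_0^\infty K^{k-2}\,\mathrm E(N-K)_+\,dK$, which diverges when $k\ge(1+\delta)(1+\nu')$. Letting $\delta$ decrease to its lower limit, we conclude that *in every such catalog*

$$\mathrm EN^k=\infty\qquad\text{for all }\;k>k_*=\frac{2-q}{q'-q}. \tag{24}$$

The exponent is attained whenever $1<q<q'$ and $\varepsilon'\le\varepsilon$. To see this, let $R=g(R')$ be the increasing map that carries the gamma law of $R'$ to that of $R$. Since $\nu>\nu'$ and $\varepsilon\ge\varepsilon'$, we have $g(x)\ge x$. Comparison of the two distribution functions shows that $g(x)/x$ is of order $x^{-(\nu-\nu')/\nu}$ as $x\to0$ and is bounded as $x\to\infty$.

Generate the intervals at $m'$ independently, as follows. Draw $R'$ from its gamma density weighted by $R'/\lambda'$. Then run a Poisson process of rate $R=g(R')$, ending the interval at each of its points with probability $R'/R$. Given $R'$, the whole interval is exponential with rate $R'$, and $N$ is geometric with mean $R/R'$. The stationary version of this sequence therefore has $\rho'=\langle R'^2e^{-R'\tau}\rangle$ and $\rho=\langle R^2e^{-R\tau}\rangle$, as required. The $k$th conditional moment of $N$ is at most a constant times $(R/R')^k$. Thus $\mathrm EN^k$ is finite if $x^{\nu'-k(\nu-\nu')/\nu}$ is integrable at the origin, that is, for all $k<\nu(1+\nu')/(\nu-\nu')=k_*$.

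Equation (24) has a direct consequence. If successive magnitudes are independent and identically distributed, $N$ is geometric and all its moments are finite. Therefore *independent magnitudes force $q$ to be the same at all thresholds where the law holds*. This is so however the occurrence times depend on the magnitudes, and it covers every stationary ETAS-type model that draws each magnitude afresh from a fixed distribution.

Conversely, a constant $q$ is compatible with independent magnitudes. For $q=1$, take a Poisson process. For $q>1$, generate Poisson events with independent magnitudes at a rate drawn from the gamma law of shape $\nu+1$ and scale $\varepsilon$. Redraw the rate after each event that reaches the highest threshold. The number of events in a cycle is independent of its rate. A threshold that retains a fraction $p$ of the events therefore gives $P(>\tau)=(1+p\varepsilon\tau)^{-\nu-1}$.

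These statements concern the exact law, and a fit over a limited range of $\tau$ need not respect conclusions drawn from its tails. Inequality (22), however, involves no limit. For independent magnitudes and integer $K$, it reads

$$V'(Kt)\le V(t)+\lambda t\,(1-\lambda'/\lambda)^K . \tag{25}$$

This condition can be examined at finite times. It may be of use in the unsettled debate on whether magnitudes are correlated [19].

Finally, we comment on the main rival of Eq. (2), the gamma law [7], whose density is proportional to $\tau^{\gamma-1}e^{-\beta\tau}$ with $0<\gamma\le1$. The two limits of (4) now give $\beta'\le\beta$ and $\gamma'\ge\gamma$. Comparison of Mellin transforms shows that this law has the form (10) with $R=\beta/B$. Here $B$ has a density proportional to $[B/(1-B)]^\gamma$ on $(0,1)$, and $B=1$ if $\gamma=1$. Since $B$ increases stochastically with $\gamma$, the two conditions imply (14), and so they are also sufficient. The two laws thus allow opposite trends. As the threshold is raised, an exact gamma law can only move toward the exponential shape, and an exact Zipf-Mandelbrot law can only move away from it.

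In conclusion, we have found the necessary and sufficient condition for the Zipf-Mandelbrot law to hold across a bounded range of thresholds in a stationary catalog. It turns the observed monotonicity of $q$ into a theorem, adds a sharp bound on the growth of $q$, and shows that no further constraint exists. We have also shown that any actual growth of $q$ requires heavy-tailed runs of small earthquakes, with the optimal exponent (24). The constructed catalogs establish consistency and are not offered as a mechanism of faulting, and whether real seismicity follows the law remains an empirical matter. If it does so with a rising index, its magnitudes cannot be independent.
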